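\documentclass[onecolumn,amsmath,amssymb,aps]{revtex4-2}
\usepackage{physics}
\usepackage{dsfont}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newenvironment{proof}{\medskip\noindent\textbf{Proof.}}{\hfill$\blacksquare$\medskip}
\newenvironment{proof-of}[1]{\medskip\noindent\textbf{Proof of {#1}.}}{\hfill$\blacksquare$\medskip}
\newcommand{\HS}{\mathrm{HS}}

\begin{document}

\title{Simulating many-body dynamics with two-body Hamiltonians on the same Hilbert space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Replacing a $k$-local Hamiltonian $H_T$ by a more local one, $H_{QS}$, usually requires ancillas or time-dependent control. Without either resource, the known general error bounds depend on the spectral diameter of $H_{QS}-H_T$, and they become trivial for large systems. Here we go beyond these bounds. We show that every diagonal $k$-local Hamiltonian is simulated to arbitrary accuracy, on all states and on any finite grid of equally spaced times, by an explicit static 2-local Hamiltonian on the same qubits. For $N$ time steps, error $\delta$ on local observables and interaction degree $D$, couplings of strength $(N/\delta)^{O(D^{k-2})}$ suffice, whatever the system size. We prove that this exponent is optimal up to a factor depending on $k$. For general targets, we give an exact variational formula for the smallest error. We also give a lower bound, valid at every coupling strength, which rules out accurate simulation of almost all $k$-local Hamiltonians. Finally, for the $k$-spin Ising chain, we determine the best fidelity that can be maintained over a whole time interval.
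\end{abstract}

\maketitle

\section{Introduction}

An analog quantum simulator (QS) reproduces the physics of a target system through its own evolution~\cite{Feynman,Georgescu}. The interactions available in the laboratory are mostly two-body, whereas lattice gauge theories, topological models and higher-order spin models contain $k$-body terms with $k\geq 3$. It is therefore important to know when a $k$-local Hamiltonian can be traded for a more local one, and at what cost.

One family of methods enlarges the Hilbert space. Perturbative gadgets add mediator qubits and recover the target at low energy~\cite{KKR,Cubitt}. The interaction strengths that they need have been studied in detail~\cite{BDLT,Harley24,Harley26}. There are also non-perturbative embeddings, for diagonal Hamiltonians~\cite{Biamonte} and for dynamics~\cite{Subasi}, and these use ancillas too. A second family keeps the Hilbert space but changes the Hamiltonian in time~\cite{Lloyd,Dodd}.

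Usui, Sanpera and Garc\'ia D\'iaz~\cite{Usui} asked what remains possible when the simulator is static and acts on the same Hilbert space as the target. Their main theorem bounds the error at time $t$ by $\min[1,t\Delta_h/2]$, where $\Delta_h$ is the spectral diameter of the connector $h=H_{QS}-H_T$~\cite{Gietka}. They minimized $\Delta_h$ for the $k$-spin Ising chain, and their five-qubit data suggested that 2-local simulators become more accurate as $k$ grows.

Closely related work concerns gate design. Innocenti \emph{et al.}~\cite{Innocenti} obtained exact two-body generators of the Toffoli and Fredkin gates by letting the eigenphases wind by multiples of $2\pi$. Lewis \emph{et al.}~\cite{Lewis} numerically found generators of parity checks on up to six qubits. Error limits for multi-controlled phase gates under a $U(1)$ symmetry appear in Ref.~\cite{Diamond}. To our knowledge, no construction with a controlled cost was available for arbitrary $k$ and arbitrary system size.

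We provide such a construction, and we establish its limits. After fixing the notation in Section~\ref{sec:prelim}, we consider simulation at prescribed times in Section~\ref{sec:times}. Our main result, Theorem~\ref{thm:main}, brings the error arbitrarily close to zero for every diagonal target. This includes the Ising chains of Ref.~\cite{Usui}, for which the connector bound can never do better than the choice $H_{QS}=0$. We prove that the couplings used have the optimal scaling. We then characterize the smallest error for an arbitrary target, and show that accurate simulation requires a local conservation law. In Section~\ref{sec:interval} we turn to simulation over a continuous interval. There we find the exact optimum for the Ising chains and see that, at fixed coupling, any improvement with $k$ is a finite-size effect.

\section{Preliminary concepts}\label{sec:prelim}

We work with $n\geq3$ qubits and set $\hbar=1$. The Pauli operators on qubit $i$ are $X_i,Y_i,Z_i$, and $Z_S=\prod_{i\in S}Z_i$. A Hamiltonian is \emph{$k$-local} if each of its Pauli strings acts on at most $k$ qubits, which need not be neighbours. Its \emph{strength} $\Lambda$ is the largest modulus of a coefficient of a non-identity string. We write $\norm{\cdot}$ for the spectral norm and $\norm{\cdot}_\HS$ for the Hilbert-Schmidt norm, normalized so that Pauli strings are orthonormal. The \emph{spectral diameter} $\Delta_H$ is the difference between the extreme eigenvalues of $H$.

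\begin{definition}[\cite{Usui}]\label{def:sim}
$H_{QS}$ $\epsilon$-simulates $H_T$ at state $\ket\psi$ and time $t$ if $|\bra\psi e^{itH_{QS}}e^{-itH_T}\ket\psi|\geq1-\epsilon$.
\end{definition}

We always require this for all states, and so we use $F(W,U):=\min_\psi|\bra\psi W^\dagger U\ket\psi|$ for unitaries $W$ and $U$. This quantity is continuous and ignores global phases. It equals the distance from the origin to the convex hull of the spectrum of $W^\dagger U$~\cite{Acin}. Hence, for $0\leq\theta<\pi/2$, we have $F(W,U)\geq\cos\theta$ if and only if that spectrum lies in an arc of length $2\theta$. If $e^{i\alpha}$ is the midpoint of the arc, then
\begin{equation}\label{eq:arc}
\norm{W^\dagger U-e^{i\alpha}\cos\theta\,\mathds 1}\leq\sin\theta .
\end{equation}

The sharp form of the connector bound follows from the quantum speed limit~\cite{Anandan,Pfeifer}:
\begin{equation}\label{eq:speed}
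F(e^{-itH_{QS}},e^{-itH_T})\geq\cos(t\Delta_h/2)\qquad\text{for } 0\le t\Delta_h\leq\pi .
\end{equation}
Indeed, the state $e^{isH_{QS}}e^{-isH_T}\ket\psi$ evolves under a Hamiltonian unitarily equivalent to $-h$, so its Fubini-Study speed is at most $\Delta_h/2$. Equation~\eqref{eq:speed} is the baseline that we wish to improve.

For large systems it is useful to measure the error per qubit.

\begin{definition}\label{def:track}
$H_{QS}$ $\delta$-tracks $H_T$ at time $t$ if, for every set $A$ of qubits and every operator $O$ supported on $A$,
\begin{equation}\label{eq:track}
\norm{e^{itH_{QS}}Oe^{-itH_{QS}}-e^{itH_T}Oe^{-itH_T}}\leq\delta\,|A|\,\norm O .
\end{equation}
\end{definition}

\begin{lemma}\label{lem:local}
(i) If the left-hand side of Eq.~\eqref{eq:track} is at most $\delta/2$ for all single-qubit Pauli operators, then $H_{QS}$ $\delta$-tracks $H_T$ at time $t$. (ii) If $H_{QS}$ $\delta$-tracks $H_T$ at time $t$, then it $\epsilon$-simulates $H_T$ at that time and at every state, with $\epsilon=n^2\delta^2/2$.
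\end{lemma}

\begin{proof}
The left-hand side of Eq.~\eqref{eq:track} equals $\norm{[O,T]}$, where $T=e^{-itH_{QS}}e^{itH_T}$.

For (i) we use a standard averaging argument~\cite{BHV}. Each Pauli string $P$ on $A$ satisfies $\norm{[P,T]}\leq|A|\delta/2$. The average $\bar T$ of $PTP$ over these strings commutes with $O$ and obeys $\norm{T-\bar T}\leq|A|\delta/2$. This gives Eq.~\eqref{eq:track}.

For (ii), take $O=\ketbra ab$, where $\ket a$ and $\ket b$ are eigenvectors of $T$. Their eigenvalues then satisfy $|\zeta_a-\zeta_b|\leq n\delta$. For any probabilities $p_a$, it follows that $|\sum_ap_a\zeta_a|^2=1-\frac12\sum_{a,b}p_ap_b|\zeta_a-\zeta_b|^2\geq1-n^2\delta^2/2$. The eigenvalues of $e^{itH_{QS}}e^{-itH_T}$ are the conjugates $\bar\zeta_a$, so $F\geq F^2\geq1-n^2\delta^2/2$.
\end{proof}

Conversely, by Eq.~\eqref{eq:arc}, $\epsilon$-simulation at every state implies $2\sqrt{2\epsilon}$-tracking.

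\section{Simulation at prescribed times}\label{sec:times}

In this section the times at which the system is observed are fixed in advance, and the simulator may depend on them.

\subsection{Diagonal Hamiltonians}

Let $G$ be a graph on the qubits, of degree at most $D$, with $D\geq2$. We write $i\sim j$ for adjacent qubits, and $\mathcal N_i$ for the set formed by $i$ and its neighbours. We consider targets
\begin{equation}\label{eq:target}
H_T=\sum_Sc_SZ_S,\qquad 1\leq|S|\leq k,
\end{equation}
in which every $S$ contains a \emph{centre} $i(S)$ adjacent to all other qubits of $S$. Up to a constant, every diagonal $k$-local Hamiltonian has this form when $G$ is its interaction graph.

\begin{theorem}\label{thm:main}
Let $k\geq3$ and let $H_T$ be as in Eq.~\eqref{eq:target}. For every $\tau>0$, integer $N\geq1$ and $\delta\in(0,1]$, there is a time-independent 2-local Hamiltonian $H_{QS}$ on the same qubits that $\delta$-tracks $H_T$ at the times $\tau,2\tau,\dots,N\tau$. It contains only fields $X_i$, $Z_i$ and couplings $Z_iZ_j$, $X_iZ_j$ with $i\sim j$. Its strength satisfies
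\begin{equation}\label{eq:cost}
\tau\Lambda\leq(DN/\delta)^{Ck^3(4D)^{k-2}},
\end{equation}
where $C$ is an absolute constant. In particular, for any $\epsilon\in(0,1]$, the choice $\delta=\sqrt\epsilon/n$ gives an $\epsilon$-simulation at these times and at every state.
\end{theorem}

The bound in Eq.~\eqref{eq:cost} involves neither $n$ nor the couplings $c_S$. As an example, consider the $k$-spin Ising chain
\begin{equation}\label{eq:chain}
H_T=\sum_jc_jZ_jZ_{j+1}\cdots Z_{j+k-1}.
\end{equation}
Here the simulator needs couplings of range $\lfloor k/2\rfloor$ only, so it is a nearest-neighbour chain for $k=3$. For fixed $k$, it reaches error $\epsilon$ at any time $t$ with $t\Lambda$ polynomial in $n/\epsilon$. By contrast, we show in Section~\ref{sec:interval} that on an open chain the bound of Ref.~\cite{Usui} is at least $\min[1,t\sum_j|c_j|]$ for every $(k-1)$-local simulator.

The idea of the construction is as follows. A strong Ising Hamiltonian with integer spectrum returns to the identity periodically. A weaker transverse term shifts its levels at second order, as in the usual Schrieffer-Wolff theory~\cite{BDL}. The energy denominator of this shift depends on all the neighbours of a qubit, so the shift contains many-body terms of every order. Only the shifts modulo one matter at the prescribed times. We choose the Ising couplings so that, modulo one, each many-body term reads a different digit of a transverse coupling, in the manner of a Kronecker substitution. We then write the target coefficients into those digits.

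To make this precise, set
\begin{equation}
\ell=k-2,\qquad M=(D+1)^{k-1},\qquad B=\lceil64\pi N(D+1)M^2/\delta\rceil .
\end{equation}
Choose greedily a proper colouring of the vertices by $\kappa_i\in\{1,\dots,D+1\}$, and a proper colouring of the edges with $2D$ colours.

The Bose-Chowla theorem~\cite{BoseChowla} states that, for a prime power $q$ and $\ell\geq2$, there are $q$ integers in $[1,q^\ell]$ whose sums of $\ell$ elements, with repetitions allowed, are all distinct. The case $\ell=1$ is trivial. Sums of any fixed smaller number of elements are distinct as well, as one sees by padding them with a fixed element. Take for $q$ a power of two in $[2D,4D)$, and assign a different one of these integers to each edge colour. This gives edge labels $1\leq a_{ij}\leq a_*:=(4D)^\ell$ with the following property:
\begin{quote}
$(\star)$ For each qubit $i$ and each fixed $m\leq\ell$, the sum $a_{il_1}+\dots+a_{il_m}$ determines the multiset $\{l_1,\dots,l_m\}$ of neighbours of $i$.
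\end{quote}
Put $w_*=B^{a_*+1}$, $\Omega=Bw_*^{2\ell+2}$ and $\omega_i=\kappa_i\Omega$. We define
\begin{equation}
H_0=\sum_i\omega_iZ_i+\sum_{\{i,j\}:\,i\sim j}B^{a_{ij}}Z_iZ_j,\qquad w_i=\sum_{j\sim i}B^{a_{ij}}Z_j .
\end{equation}
Then $H_0$ has integer spectrum, $\norm{w_i}\leq w_*$, and $\omega_i+w_i\geq\Omega/2$.

Next we encode the target. Let $\theta_S\in[-\frac12,\frac12]$ be congruent to $\tau c_S/2\pi$ modulo one. Let $\mathcal S_i$ be the family of sets $S$ with centre $i$ and $|S|\geq3$, so that $|\mathcal S_i|\leq M$. For each $S\in\mathcal S_i$, pick a second qubit $j(S)\in S$ and put
\begin{equation}
S'=S\setminus\{i,j(S)\},\qquad m_S=|S'|,\qquad a_S=\sum_{l\in S'}a_{il}.
\end{equation}
Let $r_S$ be an integer nearest to $B\theta_S/m_S!$, so that $|r_S|\leq B$. Define
\begin{equation}
u_i=\sum_{S\in\mathcal S_i}(-1)^{m_S}\frac{r_S\,\omega_i^{m_S+1}}{B^{a_S+1}}\,Z_{j(S)},\qquad
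v_i=g_i+\frac{u_i}{g_i},\qquad g_i=\sqrt2\,\omega_i^{\ell+1}.
\end{equation}
For a positive integer $L$, to be fixed below, the simulator is
\begin{equation}\label{eq:simulator}
H_{QS}=\frac{2\pi}{\tau}\left(LH_0+\sqrt L\,V+R\right),\qquad V=\sum_iX_iv_i,\qquad R=\sum_{|S|\leq2}\theta_SZ_S .
\end{equation}
It is 2-local, because $v_i$ is affine in the operators $Z_j$ with $j\sim i$. The second-order level shift produced by $V$ is
\begin{equation}
K=\sum_iK_i,\qquad K_i=\frac{Z_i\,v_i^2}{2(\omega_i+w_i)} .
\end{equation}
The key fact is that this shift reproduces the many-body part of the target modulo one.

\begin{lemma}\label{lem:digits}
We have $K_i=I_i+\sum_{S\in\mathcal S_i}\theta_SZ_S+E_i$, where $I_i$ and $E_i$ are diagonal and supported on $\mathcal N_i$, $I_i$ has integer spectrum, and $\norm{E_i}\leq4M^2/B$.
\end{lemma}

\begin{proof}
Fix the values $z_l=\pm1$ of the operators $Z_l$ on $\mathcal N_i$, and drop the index $i$ from $\omega$, $w$ and $u$. Then
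\begin{equation}\label{eq:three}
K_i=z_i\left[\frac{\omega^{2\ell+2}}{\omega+w}+\frac{u}{\omega+w}+\frac{u^2}{4\omega^{2\ell+2}(\omega+w)}\right].
\end{equation}
We shall use the identity
\begin{equation}\label{eq:division}
\frac{\omega^{m+1}}{\omega+w}=\sum_{b=0}^m\omega^{m-b}(-w)^b+\frac{(-w)^{m+1}}{\omega+w}.
\end{equation}
For $m\leq2\ell+1$, its last term has modulus at most $2w_*^{2\ell+2}/\Omega=2/B$. The first term in Eq.~\eqref{eq:three} is therefore within $2/B$ of an integer. Since $|u|\leq M\omega^{\ell+1}$, the third term is at most $M^2/B$.

For the second term, consider one $S\in\mathcal S_i$ and write $m=m_S$. Its contribution to $K_i$ is the right-hand side of Eq.~\eqref{eq:division} multiplied by $(-1)^mz_iz_{j(S)}r_SB^{-a_S-1}$. The terms with $b<m$ give integers, because $B^{a_S+1}$ divides $\omega$. The last term gives at most $2/B$ in modulus. The term $b=m$ gives
\begin{equation}
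z_iz_{j(S)}\sum_{l_1,\dots,l_m\sim i}r_S\,B^{\,a_{il_1}+\dots+a_{il_m}-a_S-1}\,z_{l_1}\cdots z_{l_m}.
\end{equation}
There are at most $D^m\leq M$ summands, and they fall into three classes.
\begin{itemize}
\item If $a_{il_1}+\dots+a_{il_m}>a_S$, the summand is an integer.
\item If $a_{il_1}+\dots+a_{il_m}<a_S$, its modulus is at most $|r_S|/B^2\leq1/B$.
\item If $a_{il_1}+\dots+a_{il_m}=a_S$, then $(l_1,\dots,l_m)$ is an ordering of $S'$, by $(\star)$.
\end{itemize}
The last class contributes $(m!\,r_S/B)\,z_S$ in total, where $z_S=\prod_{l\in S}z_l$. This is within $m!/2B\leq M/2B$ of $\theta_Sz_S$. Modulo one, the set $S$ thus contributes $\theta_Sz_S$ with an error of at most $(2+M+M/2)/B\leq2M/B$. Summing over $S$ and adding the other two terms, the total error is at most $(2M^2+2+M^2)/B\leq4M^2/B$.
\end{proof}

We also need to know that $K+R$ governs the dynamics, uniformly in $n$. Put
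\begin{equation}
\mu=[(D+1)\Omega]^{2\ell+2},\qquad\Gamma=4\mu(D+1)^7 .
\end{equation}

\begin{lemma}\label{lem:average}
For every single-qubit Pauli operator $P$ and every integer $1\leq j\leq N$,
\begin{equation}
\norm{e^{ij\tau H_{QS}}Pe^{-ij\tau H_{QS}}-e^{2\pi ij(K+R)}Pe^{-2\pi ij(K+R)}}\leq\frac{N(2\pi\Gamma)^3}{\sqrt L}.
\end{equation}
\end{lemma}

The proof is given in Appendix~\ref{app:average}.

\begin{proof-of}{Theorem~\ref{thm:main}}
Choose $L=\lceil(4N/\delta)^2(2\pi\Gamma)^6\rceil$, so that the error in Lemma~\ref{lem:average} is at most $\delta/4$. By Lemma~\ref{lem:digits},
\begin{equation}
e^{-2\pi ij(K+R)}=e^{-ij\tau H_T}\,e^{-2\pi ij\sum_iE_i}.
\end{equation}
The $E_i$ commute with each other and with $H_T$, and at most $D+1$ of them act on the qubit that carries $P$. Removing them therefore changes the evolved $P$ by at most $4\pi N(D+1)\cdot4M^2/B\leq\delta/4$. Lemma~\ref{lem:local} now gives both the tracking and the fidelity statements.

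All Pauli coefficients of $H_0$ and $V$ have modulus at most $\mu$, so $\tau\Lambda\leq4\pi L\mu$. Moreover, with absolute implied constants,
\begin{equation}
\log B=O\big(k\log(DN/\delta)\big),\qquad \log\mu=O(k^2a_*\log B),\qquad \log L=O(\log\mu).
\end{equation}
This proves Eq.~\eqref{eq:cost}.
\end{proof-of}

One may wonder whether the exponent $D^{k-2}$ is an artefact of the construction. A counting argument, of the kind familiar from circuit lower bounds~\cite{Knill}, shows that it is not.

\begin{theorem}\label{thm:lower}
Let $n=D+1\geq k$, $\nu=\binom nk$, $p=3n+9\binom n2$ and $\delta\leq1/3$. Suppose that every target $\sum_{|S|=k}c_SZ_S$ with $0\leq\tau c_S\leq1/\nu$ is $\delta$-tracked at the times $\tau,\dots,N\tau$ by some 2-local Hamiltonian of strength at most $\Lambda$. Then
\begin{equation}\label{eq:lower}
1+\frac{4pN}{\delta}\,\tau\Lambda\geq\left(\frac{N}{2\nu\delta}\right)^{\nu/p}.
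\end{equation}
\end{theorem}

\begin{proof}
Up to a constant, a 2-local Hamiltonian has $p$ coefficients. Cover $[-\Lambda,\Lambda]^p$ by at most $(1+4pN\tau\Lambda/\delta)^p$ cubes of side $\delta/(2pN\tau)$. Two simulators in the same cube evolve any Pauli operator identically, up to an error $\delta$, for all $t\leq N\tau$.

Now take the targets for which every $\tau c_S$ is a multiple of $2\delta/N$. There are at least $(N/2\nu\delta)^\nu$ of them. It suffices to show that no two of them have simulators in the same cube.

Suppose that $c$ and $c'$ do. Fix a qubit $x$ and let $\varphi=2\tau\sum_{S\ni x}(c_S-c_S')Z_S$, so that $\norm\varphi\leq2$. Since $e^{itH_T}X_xe^{-itH_T}=\exp(2it\sum_{S\ni x}c_SZ_S)X_x$, we obtain $\norm{e^{ij\varphi}-\mathds 1}\leq3\delta$ for $j=1,\dots,N$. Every eigenvalue of $j\varphi$ is thus within $\pi\delta\leq\pi/3$ of $2\pi\mathbb Z$. For $j=1$ this forces $\norm\varphi\leq\pi\delta$, and induction on $j$ then gives $\norm{N\varphi}\leq\pi\delta$. Pauli coefficients are bounded by the norm, so $\tau|c_S-c_S'|\leq\pi\delta/2N<2\delta/N$ for all $S\ni x$. As $x$ is arbitrary, $c=c'$.
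\end{proof}

For fixed $k$, the ratio $\nu/p$ is of order $D^{k-2}$. Once $\nu\geq8p$ and $N/\delta\geq4\nu^2$, Eq.~\eqref{eq:lower} yields $\tau\Lambda\geq\frac12(N/\delta)^{\nu/4p}$. In this regime Theorems~\ref{thm:main} and~\ref{thm:lower} match, and the strength required in the worst case is
\begin{equation}\label{eq:tight}
\tau\Lambda=(N/\delta)^{\Theta(D^{k-2})},
\end{equation}
with implied constants that depend only on $k$.

\subsection{General Hamiltonians}

Let $H_T$ now be arbitrary, and fix $t>0$ and $k'\geq2$. Write $U=e^{-itH_T}$. The smallest achievable error is
\begin{equation}
\epsilon_{k'}(t):=1-\sup_{H_{QS}\ k'\text{-local}}F(e^{-itH_{QS}},U).
\end{equation}
The next theorem shows that locality constrains only the eigenvectors of the simulator, and leaves its eigenphases free.

\begin{theorem}\label{thm:formula}
For every target,
\begin{equation}\label{eq:formula}
\epsilon_{k'}(t)=1-\sup_{Q,W}F(W,U),
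\end{equation}
where $Q$ runs over the non-degenerate $k'$-local Hamiltonians and $W$ over all unitaries that commute with $Q$. In particular, $\epsilon_{k'}(t)=0$ if and only if $U$ is a limit of such unitaries $W$.
\end{theorem}

\begin{proof}
Call a Hamiltonian \emph{non-resonant} if its eigenvalues satisfy $\sum_ab_a\lambda_a\neq0$ for every non-zero integer vector $b$ with $\sum_ab_a=0$. Lee, Pilatowsky-Cameo and Choi proved that almost all finite-range Hamiltonians are non-resonant~\cite{Lee}. We need the same fact for $k'$-local Hamiltonians. We follow their reduction to a polynomial, and use Theorem~\ref{thm:main} to show that the polynomial is non-zero.

For fixed $b$, the product $\prod_\sigma\sum_ab_a\lambda_{\sigma(a)}$ over all permutations $\sigma$ is symmetric in the eigenvalues. It is therefore a polynomial in the Pauli coefficients. Suppose it vanished on all $k'$-local $H$. Then the eigenvalues $\zeta_a$ of every unitary $e^{i\alpha}e^{-iH}$ would obey
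\begin{equation}
\prod_\sigma\Big(1-\prod_a\zeta_{\sigma(a)}^{b_a}\Big)=0 .
\end{equation}
This condition is preserved under limits. By Eq.~\eqref{eq:arc} and Theorem~\ref{thm:main}, with $k=n$ and $G$ complete, it would hold for all diagonal unitaries. But it fails when the phases are, together with $2\pi$, rationally independent. Each of the countably many polynomials thus vanishes only on a null set. Hence non-resonant Hamiltonians are dense among the $k'$-local ones.

Non-resonant Hamiltonians are non-degenerate. Taking $Q=H_{QS}$ and $W=e^{-itH_{QS}}$ for such simulators, we see by continuity that the supremum in Eq.~\eqref{eq:formula} is at least $1-\epsilon_{k'}(t)$.

Conversely, let $Q$ have rank-one spectral projectors $\Pi_a$, and let $W=\sum_ae^{i\beta_a}\Pi_a$. Choose a non-resonant $k'$-local $Q'$ close to $Q$. Its projectors $\Pi_a'$ are close to the $\Pi_a$, and its gaps $\lambda_a'-\lambda_1'$, $a\geq2$, are rationally independent. By Kronecker's theorem, the curve $s\mapsto(e^{-is(\lambda_a'-\lambda_1')})_{a\geq2}$ is dense in the torus. So, for a suitable $s$, the unitary $e^{-isQ'}$ is arbitrarily close to $\sum_ae^{i\beta_a}\Pi_a'$ up to a global phase. Simulators of the form $sQ'/t$ therefore approach the fidelity $F(W,U)$.
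\end{proof}

Combining Theorem~\ref{thm:formula} with Eq.~\eqref{eq:speed} strengthens the connector bound for every target.

\begin{corollary}\label{cor:connector}
Let $H'$ be a Hamiltonian of any locality that commutes with some non-degenerate $k'$-local Hamiltonian. If $t\Delta_{H'-H_T}\leq\pi$, then $\epsilon_{k'}(t)\leq1-\cos(t\Delta_{H'-H_T}/2)$.
\end{corollary}

Letting $H'$ approach a $k'$-local Hamiltonian recovers Eq.~\eqref{eq:speed}, and hence the bound of Ref.~\cite{Usui}. But $H'$ may also be any operator that is diagonal in the computational basis, since $\sum_i2^iZ_i$ is non-degenerate. The diagonal part of a target therefore costs no accuracy, however large or nonlocal it is.

We now bound the error from below. An exact generator of a gate must commute with that gate, as was observed in Refs.~\cite{Innocenti,Lewis}. We need a robust version that holds at every strength. Define
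\begin{equation}
\gamma_{k'}(t):=\min\left\{\norm{[U,Q]}_\HS:\ Q\text{ is $k'$-local and traceless},\ \norm Q_\HS=1\right\}.
\end{equation}

\begin{theorem}\label{thm:nogo}
For every target, $\epsilon_{k'}(t)\geq1-\sqrt{1-\gamma_{k'}(t)^2/4}\geq\gamma_{k'}(t)^2/8$.
\end{theorem}

\begin{proof}
Let $W=e^{-itH_{QS}}$ and $F(W,U)=\cos\theta$. We may assume $\cos\theta>0$. Let $Q$ be the normalized traceless part of $H_{QS}$, or any admissible $Q$ if that part vanishes. Since $[W,Q]=0$, Eq.~\eqref{eq:arc} gives $\gamma_{k'}(t)\leq\norm{[U,Q]}_\HS=\norm{[W^\dagger U,Q]}_\HS\leq2\sin\theta$.
\end{proof}

To illustrate both bounds, we take the other example of Ref.~\cite{Usui}, the periodic three-spin chain in a transverse field,
\begin{equation}\label{eq:field}
H_T=\sum_{j=1}^n\left(JZ_{j-1}Z_jZ_{j+1}+h_xX_j\right).
\end{equation}
For $n=4$ it commutes with the Heisenberg chain~\cite{Usui}. No such symmetry survives on longer rings.

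\begin{proposition}\label{prop:field}
Let $n\geq5$ and $Jh_x\neq0$. The only 2-local Hamiltonians that commute with the target in Eq.~\eqref{eq:field} are the multiples of the identity. Moreover, if $|h_x|\leq|J|$ and $0<t\leq1/(48|J|)$, then
\begin{equation}\label{eq:twosided}
\left(\frac{h_xt}{102}\right)^2\leq\epsilon_2(t)\leq\frac{(nh_xt)^2}{2}.
\end{equation}
\end{proposition}

The proof is given in Appendix~\ref{app:field}. Notice that, at fixed $n$, the error is set by the one-body field rather than by the three-body coupling.

This example also settles the generic case. The map $Q\mapsto[H_T,Q]$ on traceless 2-local operators is injective when one of its maximal minors is non-zero, and these minors are polynomials in $H_T$. By Proposition~\ref{prop:field}, the map is thus injective for almost every $k$-local target with $k\geq3$ and $n\geq5$. For all $t$ outside a discrete set, $U$ has the same eigenspaces as $H_T$, so $\gamma_2(t)>0$. At those times, almost every $k$-local target has $\epsilon_2(t)>0$, even though the couplings of the simulator are unbounded.

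\section{Simulation over a time interval}\label{sec:interval}

The worst-case fidelity of Ref.~\cite{Usui} involves a minimum over times as well as states. We now ask for the best fidelity that can be maintained throughout an interval $[0,t]$. For a class of targets that includes the Ising chains, it can be found exactly.

\begin{theorem}\label{thm:interval}
Suppose that $H_T\neq0$ anticommutes with $k$ unitaries $T_1,\dots,T_k$ that act on pairwise disjoint sets of qubits. Let $k'<k$. Then $\min\Delta_h=2\norm{H_T}$ over all $k'$-local simulators. Furthermore, if $0<t\norm{H_T}\leq\pi/2$, then
\begin{equation}\label{eq:interval}
\max_{H_{QS}\ k'\text{-local}}\ \min_{0\leq s\leq t}F(e^{-isH_{QS}},e^{-isH_T})=\cos(t\norm{H_T}).
\end{equation}
Both optima are attained by $H_{QS}=0$.
\end{theorem}

\begin{proof}
The spectrum of $H_T$ is symmetric, so $H_{QS}=0$ attains the stated values. Let $\rho_\pm$ be the normalized projectors onto the eigenspaces with eigenvalues $\pm\norm{H_T}$. Then $\rho_-=T_r\rho_+T_r^\dagger$ for every $r$. An operator on fewer than $k$ qubits commutes with at least one $T_r$. Hence
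\begin{equation}\label{eq:marginals}
\Tr(\rho_+A)=\Tr(\rho_-A)\qquad\text{for every $k'$-local }A .
\end{equation}
It follows that $\Delta_h\geq\Tr[(\rho_--\rho_+)h]=2\norm{H_T}$.

Put $\phi=t\norm{H_T}$, and suppose that some $H_{QS}$ keeps $F>\cos\phi$ on $[0,t]$. The spectrum of $e^{isH_{QS}}e^{-isH_T}$ then lies in an arc of length less than $2\phi\leq\pi$. The midpoint of the shortest such arc is continuous in $s$, so we can write it as $e^{i\alpha(s)}$ with $\alpha$ continuous and $\alpha(0)=0$. The operator $A(s)=sH_{QS}-\alpha(s)\mathds 1$ is $k'$-local, and $e^{iA(s)}e^{-isH_T}=e^{iY(s)}$ for a Hermitian $Y(s)$ with $\norm{Y(s)}<\phi$. Thus
\begin{equation}
e^{iA(s)}=W_1W_2,\qquad W_1=e^{i(Y(s)+\phi)},\qquad W_2=e^{i(sH_T-\phi)}.
\end{equation}
The eigenphases of $W_1$ lie in $(0,\pi)$, and those of $W_2^\dagger$ lie in $[0,\pi]$. For $x\geq0$, the operator $C_x=W_1+xW_2^\dagger$ therefore has a positive definite imaginary part $(C_x-C_x^\dagger)/2i$. So $C_x$ is invertible, and $C_x^{-1}$ has a negative definite imaginary part.

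Now $e^{iA(s)}+x=C_xW_2$. Taking $x=1$ shows that $-1$ is never an eigenvalue of $e^{iA(s)}$. By continuity from $A(0)=0$, the spectrum of $A(s)$ stays in $(-\pi,\pi)$. On that interval we have $a=-\int_0^\infty\mathrm{Im}\,(e^{ia}+x)^{-1}dx$. Set $s=t$ and take $\ket\psi$ in the support of $\rho_+$, so that $W_2\ket\psi=\ket\psi$. Then
\begin{equation}
\bra\psi A(t)\ket\psi=-\int_0^\infty\mathrm{Im}\bra\psi W_2^\dagger C_x^{-1}\ket\psi\,dx=-\int_0^\infty\mathrm{Im}\bra\psi C_x^{-1}\ket\psi\,dx>0 .
\end{equation}
The unitary $e^{-iA(s)}e^{isH_T}$ has the same spectrum as $e^{-iY(s)}$. The same argument therefore applies to $-A$ and $-H_T$, and gives $\bra\psi A(t)\ket\psi<0$ on the support of $\rho_-$. This contradicts Eq.~\eqref{eq:marginals}.
\end{proof}

For the chain in Eq.~\eqref{eq:chain}, take $T_r=\prod_{j\equiv r\ (\mathrm{mod}\ k)}X_j$. The hypothesis then holds for open chains, and for rings whose length is divisible by $k$. On an open chain, $\norm{H_T}=\sum_j|c_j|$, which proves the claim made after Theorem~\ref{thm:main}.

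On an arbitrary ring with equal couplings $J$, we can remove the $k-1$ terms that cross one bond. This changes $\Delta_h$ by at most $2(k-1)|J|$ and leaves an open chain. Hence, for every $k'<k$,
\begin{equation}
2|J|(n-2k+2)\leq\min_{H_{QS}\ k'\text{-local}}\Delta_h\leq2|J|n .
\end{equation}
At fixed coupling, a decrease of the optimal diameter with $k$, like the one seen for five qubits in Ref.~\cite{Usui}, is thus a correction of relative size at most $2(k-1)/n$.

\section{Discussion}

We have studied how well a static Hamiltonian can simulate a less local one on the same qubits. At prescribed times, two-body interactions reproduce every diagonal target with arbitrarily small error, and Eq.~\eqref{eq:tight} gives the worst-case cost. The bare existence of such simulators can also be deduced from the genericity result of Ref.~\cite{Lee} and Kronecker's theorem, but that argument gives no bound on the couplings. Theorem~\ref{thm:main} provides an explicit simulator whose strength has the optimal scaling and, for local observables, does not grow with the system.

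Neither of the two restrictions in that theorem can simply be dropped. A transverse field already produces an error that no choice of 2-local couplings removes. Over a continuous interval, no more local simulator of the open $k$-spin Ising chain outperforms $H_{QS}=0$.

Our simulators have very large and finely tuned couplings, and we do not propose them for present devices. Theorem~\ref{thm:lower} shows that such couplings are unavoidable in the worst case. It does not apply to individual models such as Eq.~\eqref{eq:chain}, for which much cheaper simulators may exist. Another open problem is to evaluate Eq.~\eqref{eq:formula} for targets that have $k'$-local conserved quantities, all of them degenerate. Such targets lie between the sufficient condition of Corollary~\ref{cor:connector} and the necessary condition of Theorem~\ref{thm:nogo}.

\begin{thebibliography}{99}
\bibitem{Feynman} R. P. Feynman, Int. J. Theor. Phys. \textbf{21}, 467 (1982).
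\bibitem{Georgescu} I. M. Georgescu, S. Ashhab, and F. Nori, Rev. Mod. Phys. \textbf{86}, 153 (2014).
\bibitem{KKR} J. Kempe, A. Kitaev, and O. Regev, SIAM J. Comput. \textbf{35}, 1070 (2006).
\bibitem{Cubitt} T. S. Cubitt, A. Montanaro, and S. Piddock, Proc. Natl. Acad. Sci. USA \textbf{115}, 9497 (2018).
\bibitem{BDLT} S. Bravyi, D. P. DiVincenzo, D. Loss, and B. M. Terhal, Phys. Rev. Lett. \textbf{101}, 070503 (2008).
\bibitem{Harley24} D. Harley, I. Datta, F. R. Klausen, A. Bluhm, D. Stilck Fran\c{c}a, A. H. Werner, and M. Christandl, \emph{Going beyond gadgets: The importance of scalability for analogue quantum simulators}, arXiv:2306.13739.
\bibitem{Harley26} D. Harley and M. Christandl, \emph{Analogue quantum simulation with polylogarithmic interaction strengths by extrapolating within phases of matter}, arXiv:2605.11285.
\bibitem{Biamonte} J. D. Biamonte, Phys. Rev. A \textbf{77}, 052331 (2008).
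\bibitem{Subasi} Y. Suba\c{s}\i{} and C. Jarzynski, Phys. Rev. A \textbf{94}, 012342 (2016).
\bibitem{Lloyd} S. Lloyd, Science \textbf{273}, 1073 (1996).
\bibitem{Dodd} J. L. Dodd, M. A. Nielsen, M. J. Bremner, and R. T. Thew, Phys. Rev. A \textbf{65}, 040301 (2002).
\bibitem{Usui} A. Usui, A. Sanpera, and M. Garc\'ia D\'iaz, \emph{Simplifying the simulation of local Hamiltonian dynamics}, arXiv:2310.07054.
\bibitem{Gietka} K. Gietka, A. Usui, J. Deng, and T. Busch, Phys. Rev. Lett. \textbf{126}, 160402 (2021).
\bibitem{Innocenti} L. Innocenti, L. Banchi, A. Ferraro, S. Bose, and M. Paternostro, \emph{Supervised learning of time-independent Hamiltonians for gate design}, arXiv:1803.07119.
\bibitem{Lewis} D. Lewis, R. Wiersema, J. Carrasquilla, and S. Bose, \emph{Geodesic algorithm for unitary gate design with time-independent Hamiltonians}, arXiv:2401.05973.
\bibitem{Diamond} \emph{Exact diamond-norm limits for symmetry-restricted unitary and mixed-unitary channels}, arXiv:2612.39981.
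\bibitem{Acin} A. Ac\'in, Phys. Rev. Lett. \textbf{87}, 177901 (2001).
\bibitem{Anandan} J. Anandan and Y. Aharonov, Phys. Rev. Lett. \textbf{65}, 1697 (1990).
\bibitem{Pfeifer} P. Pfeifer, Phys. Rev. Lett. \textbf{70}, 3365 (1993).
\bibitem{BHV} S. Bravyi, M. B. Hastings, and F. Verstraete, Phys. Rev. Lett. \textbf{97}, 050401 (2006).
\bibitem{BDL} S. Bravyi, D. P. DiVincenzo, and D. Loss, Ann. Phys. \textbf{326}, 2793 (2011).
\bibitem{BoseChowla} R. C. Bose and S. Chowla, Comment. Math. Helv. \textbf{37}, 141 (1962).
\bibitem{Knill} E. Knill, \emph{Approximation by quantum circuits}, arXiv:quant-ph/9508006.
\bibitem{Lee} W. Lee, S. Pilatowsky-Cameo, and S. Choi, \emph{Sustained growth of quantum circuit complexity in many-body Hamiltonian dynamics}, arXiv:2609.26885, Proposition 1.
\bibitem{Shiraishi} N. Shiraishi, EPL \textbf{128}, 17002 (2019).
\end{thebibliography}

\appendix

\section{Effective evolution of the simulator}\label{app:average}

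Here we prove Lemma~\ref{lem:average}. Let $\lambda=L^{-1/2}\leq1$ and $\mathcal W=e^{-2\pi i(H_0+\lambda V+\lambda^2R)}$, so that $e^{-i\tau H_{QS}}=\mathcal W^L$. We compare the two maps
\begin{equation}
\Phi(O)=\mathcal W^\dagger O\mathcal W,\qquad\Psi(O)=e^{2\pi i\lambda^2(K+R)}Oe^{-2\pi i\lambda^2(K+R)} .
\end{equation}
Since $e^{-2\pi iH_0}=\mathds 1$, the unitary $\mathcal W$ equals the interaction-picture propagator $\mathcal W(s)$ at $s=2\pi$. Its generator is $H_I(s)=\lambda V(s)+\lambda^2R$, where
\begin{equation}
V(s)=e^{isH_0}Ve^{-isH_0}=\sum_iV_i(s),\qquad V_i(s)=e^{2isZ_i(\omega_i+w_i)}X_iv_i .
\end{equation}
Each $V_i(s)$ is supported on $\mathcal N_i$ and acts diagonally on the neighbours of $i$. Its frequencies are non-zero integers, so $\int_0^{2\pi}V(s)\,ds=0$.

\subsection{The second-order term}

All ordered integrals below run over $[0,2\pi]$. We claim that
\begin{equation}\label{eq:magnus}
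\int_{s_1>s_2}[V(s_1),V(s_2)]=4\pi iK .
\end{equation}
We consider separately the contributions of $[V_i(s_1),V_j(s_2)]$.

If $i\neq j$ are not adjacent, the commutator vanishes, because neither operator acts on the qubit that the other one flips.

If $i\sim j$, every non-zero matrix element of a product of the two operators, in the computational basis, is proportional to $e^{i\xi_1s_1+i\xi_2s_2}$. Here $\xi_1$ and $\xi_2$ are non-zero integers, and $\xi_1+\xi_2$ is the change in $H_0$ when both qubits are flipped. This change is within $4w_*$ of $\pm2\omega_i\pm2\omega_j$. Since $\kappa_i\neq\kappa_j$, its modulus is at least $2\Omega-4w_*>0$. The ordered integral is therefore
\begin{equation}
\int_0^{2\pi}e^{i\xi_1s_1}\frac{e^{i\xi_2s_1}-1}{i\xi_2}\,ds_1=0 .
\end{equation}

If $i=j$, the commutator is $2i\,v_i^2\sin[\xi(s_1-s_2)]$, with $\xi=2Z_i(\omega_i+w_i)$. Its ordered integral is $4\pi i\,v_i^2/\xi=4\pi iK_i$. This proves Eq.~\eqref{eq:magnus}.

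\subsection{The remainder}

Write $R=\sum_iR_i$, where $R_i$ collects the terms with centre $i$. Then $V_i(s)$, $K_i$ and $R_i$ are all supported on $\mathcal N_i$. Their norms are at most $\mu$, because $\norm{v_i}\leq2\omega_i^{\ell+1}$ and $\norm{R_i}\leq(D+1)/2$.

Let $P$ act on qubit $x$, and let $O=\Psi^b(P)$ for some integer $b\geq0$. The terms of $K+R$ commute with each other, so $O$ is supported within graph distance $2$ of $x$. An operator supported within distance $\rho$ of $x$ commutes with all terms centred beyond distance $\rho+1$. Its commutators with the remaining terms are supported within distance $\rho+2$. In up to three nested commutators acting on $O$, at most $(D+1)^7$ terms thus contribute at each step. Each commutator with $V(s)$, $K$ or $R$ then multiplies the norm by at most $\Gamma/2$.

Iterating the Heisenberg equation three times gives the exact expansion
\begin{align}
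\Phi(O)={}&O+i\int_0^{2\pi}[H_I(s_1),O]\,ds_1-\int_{s_1>s_2}[H_I(s_2),[H_I(s_1),O]]\nonumber\\
&-i\int_{s_1>s_2>s_3}\mathcal W(s_3)^\dagger[H_I(s_3),[H_I(s_2),[H_I(s_1),O]]]\,\mathcal W(s_3).
\end{align}
The first-order term equals $2\pi i\lambda^2[R,O]$. In the second-order term, consider the part proportional to $\lambda^2$. Its component symmetric in $s_1$ and $s_2$ vanishes, because $V(s)$ has zero mean. By the Jacobi identity and Eq.~\eqref{eq:magnus}, what remains is
\begin{equation}
\frac{\lambda^2}{2}\int_{s_1>s_2}[[V(s_1),V(s_2)],O]=2\pi i\lambda^2[K,O].
\end{equation}
The other second-order contributions have total norm at most $\frac32\pi^2\lambda^3\Gamma^2$. The last line has norm at most $(2\pi\lambda\Gamma)^3/6$. By Taylor's formula, $\Psi(O)$ equals $O+2\pi i\lambda^2[K+R,O]$ up to an error of $2\pi^2\lambda^4\Gamma^2$. Adding these bounds, we obtain
\begin{equation}
\norm{\Phi(O)-\Psi(O)}\leq(2\pi\lambda\Gamma)^3 .
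\end{equation}

Finally, $\Phi$ preserves norms, and
\begin{equation}
\Phi^{jL}-\Psi^{jL}=\sum_{b=0}^{jL-1}\Phi^{jL-1-b}(\Phi-\Psi)\Psi^b .
\end{equation}
Hence $\norm{\Phi^{jL}(P)-\Psi^{jL}(P)}\leq NL(2\pi\lambda\Gamma)^3=N(2\pi\Gamma)^3/\sqrt L$, as claimed.

\section{The three-spin chain in a transverse field}\label{app:field}

Here we prove Proposition~\ref{prop:field}. As in Shiraishi's method for excluding local conserved quantities~\cite{Shiraishi}, we examine the strings of largest weight in a commutator. We also keep track of norms. Throughout this appendix, $|\cdot|$ applied to an operator denotes $\norm{\cdot}_\HS$.

Let $Q$ be traceless and 2-local. Write $Q=\sum_AQ_A$, where $Q_A$ collects the strings that have $X$ or $Y$ exactly on the set $A$. Let $\Sigma_A$ be the sum of those triples $Z_{j-1}Z_jZ_{j+1}$ that meet $A$ in an odd number of sites. Let $\Pi$ project onto strings of weight at least three. Commutation with the field preserves weights, so
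\begin{equation}\label{eq:weights}
\Pi[H_T,Q]=2J\sum_{A\neq\emptyset}\Pi(\Sigma_AQ_A),
\end{equation}
and the summands are mutually orthogonal. We claim that $|\Pi(\Sigma_AQ_A)|\geq|Q_A|/2$.

Suppose first that $A=\{i,j\}$. Then $Q_A$ is supported on $A$, and every triple in $\Sigma_A$ has a pair of sites outside $A$. One of these pairs occurs only once. If $i$ and $j$ are not adjacent, it is $\{i-1,i+1\}$. If $j=i+1$, there are just two pairs, $\{i-2,i-1\}$ and $\{i+2,i+3\}$, and they differ. Both statements use $n\geq5$. The strings that carry this pair have weight four and total norm $|Q_A|$, which proves the claim in this case.

Suppose next that $A=\{i\}$, and write $(a,b,c,d)=(i-2,i-1,i+1,i+2)$. Then $\Sigma_A=Z_i\Xi$, with $\Xi=Z_aZ_b+Z_bZ_c+Z_cZ_d$. Also $Q_A=X_if_1+Y_if_2$, where $f_1$ and $f_2$ have the form $f=\alpha_0+\sum_{j\neq i}\alpha_jZ_j$. The two contributions are orthogonal. The part of $\Xi f$ of degree at least two is
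\begin{equation}
\alpha_0\Xi+\sum_{j\notin\{i,a,b,c,d\}}\alpha_jZ_j\Xi+\alpha_aZ_aZ_cZ_d+(\alpha_a+\alpha_c)Z_aZ_bZ_c+\alpha_dZ_aZ_bZ_d+(\alpha_b+\alpha_d)Z_bZ_cZ_d .
\end{equation}
All strings here are distinct, and $x^2+(x+y)^2\geq(x^2+y^2)/4$. The norm is thus at least $|f|/2$, and the claim follows.

By Eq.~\eqref{eq:weights}, we now have
\begin{equation}\label{eq:offdiag}
|[H_T,Q]|\geq|J|\,|Q-Q_\emptyset| .
\end{equation}
The diagonal part $Q_\emptyset$ commutes with the triples. The field maps each of its strings to distinct strings containing a single $Y$. Therefore
\begin{equation}\label{eq:diag}
|[H_T,Q_\emptyset]|\geq2|h_x|\,|Q_\emptyset| .
\end{equation}
If $[H_T,Q]=0$, Eqs.~\eqref{eq:offdiag} and~\eqref{eq:diag} force $Q=0$. This proves the first assertion.

Now assume $|h_x|\leq|J|$. A string of weight $w$ anticommutes with at most $3w$ triples and $w$ field terms. In the Pauli basis, its row and its column in the matrix of $[H_T,\cdot\,]$ thus have absolute sums at most $8w|J|$. Commutation raises the weight by at most two. By the Schur test, $[H_T,\cdot\,]$ has norm at most $8(w+2)|J|$ on $w$-local operators. Using this for $w=2$, together with Eqs.~\eqref{eq:offdiag} and~\eqref{eq:diag}, we get
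\begin{equation}
2|h_x|\,|Q_\emptyset|\leq|[H_T,Q]|+32|J|\,|Q-Q_\emptyset|\leq33\,|[H_T,Q]| .
\end{equation}
Combined with Eq.~\eqref{eq:offdiag}, this gives $|[H_T,Q]|\geq|h_x|\,|Q|/18$.

The commutator $[H_T,Q]$ is 4-local. For $t\leq1/(48|J|)$, Taylor's formula then yields
\begin{equation}
|U^\dagger QU-Q|\geq t\,|[H_T,Q]|-\frac{t^2}{2}\,|[H_T,[H_T,Q]]|\geq t\,(1-24|J|t)\,|[H_T,Q]|\geq\frac{|h_x|t}{36}\,|Q| .
\end{equation}
Thus $\gamma_2(t)\geq|h_x|t/36$. Since $8\cdot36^2\leq102^2$, Theorem~\ref{thm:nogo} gives the lower bound in Eq.~\eqref{eq:twosided}.

For the upper bound, apply Corollary~\ref{cor:connector} with $H'=J\sum_jZ_{j-1}Z_jZ_{j+1}$, for which $\Delta_{H'-H_T}=2n|h_x|$, and use $1-\cos x\leq x^2/2$. If $n|h_x|t>\pi/2$, the upper bound exceeds one and holds trivially.

\end{document}
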